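\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\he}{\hat e}
\newcommand{\hi}{\hat\iota}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
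\newcommand{\cW}{\mathcal{W}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Dom}{Dom}

\title[The hypoelliptic Laplacian on manifolds with boundary]{Large friction asymptotics of Bismut's hypoelliptic Laplacian on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large friction limit of Bismut's hypoelliptic Laplacian with reflecting boundary conditions, on every compact Riemannian manifold with boundary and in every degree. Resolvents, heat operators and eigenvalues converge, at the optimal rate, to those of the Hodge Laplacian with a mixed Dirichlet--Robin condition. If the reflection is written in the Levi-Civita splitting and the boundary is not totally geodesic, this condition is neither the absolute nor the relative one. We find reflections that do produce the absolute and relative Witten Laplacians. The proofs rest on energy estimates and $L^2$-hypocoercivity.
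\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $Q$ be a smooth compact Riemannian $n$-manifold with boundary. We write $\nu$ for the outward unit normal, $\II(a,b):=\la\na_a\nu,b\ra$ for the second fundamental form, and $H$ for its trace. Let $F$ be a flat complex vector bundle over $Q$ with a Hermitian metric, and define the $1$-form $\omega$, with values in the self-adjoint endomorphisms of $F$, by
\begin{align*}
d\la s,s'\ra=\la\na s,s'\ra+\la s,\na s'\ra+\la\omega s,s'\ra.
\end{align*}
The trivial line bundle with the metric $e^{-\phi}$, for which $\omega=-d\phi$, is called the \emph{Witten case}.

The phase space is $X:=T^*Q\simeq TQ$, with points $(q,v)$, and $\dif\mu=\mu(v)\dif v$ is the standard Gaussian measure on its fibres. A local orthonormal frame $(e_j)$ of $TQ$ and the Levi-Civita connection $\na$ give horizontal $1$-forms $e^j$ and vertical $1$-forms $\he^j:=(\na v)_j$ on $X$. Let $\iota_j,\hi_j$ be the dual contractions, and let $\p_j$ differentiate the coefficients of a form in this coframe with respect to $v_j$. Repeated indices are summed. For $\ep>0$, the \emph{hypoelliptic Laplacian} on $F$-valued forms on $X$ is
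\begin{align}\label{B}
B_\ep:=d\,\delta_\ep+\delta_\ep\,d,\qquad
\delta_\ep:=\ep^{-2}(v_j-\p_j)\hi_j+\ep^{-1}(v_j\iota_j+\omega_j\hi_j).
\end{align}
This is the operator of \cite{Bis}, up to a constant factor, a rescaling of the fibres and conjugation by a Gaussian, and $\ep$ is proportional to Bismut's parameter $b$. Its expanded form is \eqref{weitz} below.

A reflection law for forms requires a choice of horizontal directions along $\p X$. We allow those of any torsion-free connection $\na+\Gamma$ on $Q$, so that $\Gamma$ is a smooth symmetric bilinear map from $TQ\times TQ$ to $TQ$. Set
\begin{align*}
\he^j_\Gamma:=\he^j-\la v,\Gamma(e_i,e_j)\ra e^i,\qquad
\theta^j:=e^j-\ep\he^j_\Gamma,\qquad \hat\theta^j:=\ep\he^j_\Gamma.
\end{align*}
We expand forms as $f=\sum f_{IJ}\,\theta^I\wedge\hat\theta^J$ and work in the Hilbert space $\cH$ with the norm
\begin{align*}
\|f\|^2:=\int_X\sum|f_{IJ}|^2\dif q\dif\mu.
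\end{align*}
Fix a sign $\sigma=\pm1$ and let $rv:=v-2\la v,\nu\ra\nu$. In a frame with $e_1=\nu$, the boundary condition is
\begin{align}\label{BC}
f_{IJ}(q,rv)=\sigma\,(-1)^{|I\cap\{1\}|+|J\cap\{1\}|}f_{IJ}(q,v)\quad{\rm for\ }q\in\p Q.
\end{align}
It is equivalent to the same rule in the coframe $(e^j,\he^j_\Gamma)$, and so does not depend on $\ep$. From now on $B_\ep$ is the realization in $\cH$ with the condition \eqref{BC}; its domain is given in Lemma~\ref{dissipation}.

We identify an $F$-valued form $\sum u_Ie^I$ on $Q$ with $\sum u_I\theta^I\in\cH$, and let $\Pi$ be the orthogonal projection onto these forms. A symmetric $2$-tensor $b$ acts on them by $b^\wedge:=b_{ij}e^i\iota_j$. Along $\p Q$, put
\begin{align*}
\Sigma:=\sigma\,(1-2\,\nu\wedge\iota_\nu),\qquad \gamma(a,b):=\la\Gamma(a,b),\nu\ra.
\end{align*}
The limiting operator $L$ is the Hodge Laplacian $\Box:=dd^*+d^*d$ of $(Q,F)$ on the domain
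\begin{align}\label{robin}
\Dom L:=\left\{u\in H^2:\ \Sigma u=u\ {\rm\ and\ }\ (1+\Sigma)(\na_\nu u+\gamma^\wedge u)=0\ {\rm\ on\ }\p Q\right\}.
\end{align}
It is self-adjoint and bounded below, with compact resolvent. We begin with the resolvents.

\begin{theorem}\label{resolvent}
There are constants $\ep_0,\lambda_0,C>0$ depending only on $Q,F,\Gamma$ such that for $\ep\in(0,\ep_0]$, the operator $B_\ep+\lambda_0$ is maximal accretive and
\begin{align*}
C^{-1}\ep\le\left\|(B_\ep+\lambda_0)^{-1}-(L+\lambda_0)^{-1}\Pi\right\|\le C\ep.
\end{align*}
\end{theorem}

Since $B_\ep$ is not self-adjoint, this does not by itself control the heat operator or the spectrum far from the real axis. The next result does both. The operators preserve the degree of forms, and a superscript $(k)$ denotes the restriction to degree $k$.

\begin{theorem}\label{longtime}
For $\ep\in(0,\ep_0]$, the operator $B_\ep$ has compact resolvent. For every $t>0$, we have, in operator norm and in trace norm,
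\begin{align*}
\left\|e^{-tB_\ep}-e^{-tL}\Pi\right\|\le C\ep\,(1+t^{-2})\,e^{\lambda_0t},\qquad
\left\|e^{-tB_\ep}-e^{-tL}\Pi\right\|_{\rm tr}\le C_t\,\ep.
\end{align*}
Let $a\in\R$ lie outside the spectrum of $L^{(k)}$, and let $\lambda_1\le\dots\le\lambda_J$ be the eigenvalues of $L^{(k)}$ below $a$. For small $\ep$, the spectrum of $B_\ep^{(k)}$ in $\{\re z\le a\}$ consists of $J$ eigenvalues $\lambda_1(\ep)\le\dots\le\lambda_J(\ep)$, counted with multiplicity, which are real and semisimple. With $P_\ep$ denoting their spectral projection,
\begin{align*}
|\lambda_j(\ep)-\lambda_j|\le C_a\ep,\qquad
\big\|e^{-tB_\ep^{(k)}}(1-P_\ep)\big\|\le C_ae^{-at}\quad{\it for\ all\ }t\ge0.
\end{align*}
\end{theorem}

Recall that the \emph{absolute} (Neumann) condition for $\Box$ is $\iota_\nu u=\iota_\nu du=0$ on $\p Q$, and that the \emph{relative} (Dirichlet) condition is $\nu\wedge u=\nu\wedge d^*u=0$ on $\p Q$.

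\begin{corollary}\label{ident}
\begin{itemize}
\item[(i)] Let $\Gamma=0$. For $\sigma=1$, the limit $L$ is the absolute Laplacian if and only if $\II=0$. For $\sigma=-1$, it is the relative Laplacian if and only if $\II=0$ and $\omega(\nu)=0$.
\item[(ii)] For $\sigma=1$, the limit is the absolute Laplacian if and only if $\p Q$ is totally geodesic for $\na+\Gamma$, that is, $\gamma=\II$ on $T\p Q$.
\item[(iii)] Let $\sigma=-1$, and let $\omega(\nu)$ be scalar, as in the Witten case. The limit is the relative Laplacian if and only if $\gamma=-\II$ on $T\p Q$ and $\gamma(\nu,\nu)=H+\omega(\nu)$.
\end{itemize}
Under the condition in {\rm(ii)}, respectively {\rm(iii)}, $B_\ep^{(k)}$ has $\dim H^k(Q;F)$, respectively $\dim H^k(Q,\p Q;F)$, eigenvalues of size $O(\ep)$. The rest of its spectrum lies in $\{\re z\ge c\}$, with $c>0$ independent of small $\ep$.
\end{corollary}

Tensors $\Gamma$ as in (ii) and (iii) always exist. In (ii) one may use the Levi-Civita connection of the product metric in a geodesic collar. Then \eqref{BC} is the same sign rule in the canonical coframe $(dq^j,dp_j)$ of boundary normal coordinates.

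The failure in (i) is visible in the spectrum. Take a bounded domain in $\R^n$ with $F$ trivial, $\omega=0$, $\Gamma=0$ and $\sigma=1$. The quadratic form of $L$ is $\|\na u\|^2$, and a nonzero constant form of degree $k\ge1$ cannot satisfy $\iota_\nu u=0$ on all of $\p Q$. So $B_\ep^{(k)}$ has no small eigenvalue, whatever the topology of the domain.

For $\Gamma=0$ we also compute the next term of the eigenvalues. Summing over an orthonormal frame $(e_a)$ of $T\p Q$, define
\begin{align*}
\mathfrak b(u):=\frac14\int_{\p Q}\sum_a|(\na_a\Sigma)u|^2,\qquad
c_*:=\frac{2}{\sqrt\pi}\int_0^\infty e^{-t}\sqrt{t-1+e^{-t}}\dif t.
\end{align*}

\begin{theorem}\label{twoterm}
Let $\Gamma=0$, let $\lambda$ be an eigenvalue of $L^{(k)}$ of multiplicity $l$, and let $b_1,\dots,b_l$ be the eigenvalues of the Hermitian form $\mathfrak b$ on its eigenspace. Then the $l$ eigenvalues of $B_\ep^{(k)}$ that tend to $\lambda$ are
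\begin{align*}
\lambda-c_*b_j\,\ep+o(\ep),\qquad j=1,\dots,l.
\end{align*}
\end{theorem}

For $\sigma=1$ and $u\in\Dom L$, one has $\mathfrak b(u)=\int_{\p Q}\sum_a|\iota_{\na_a\nu}u|^2$. Since the eigenforms span a dense subspace of the form domain, some eigenvalue in degree one moves at the exact order $\ep$ as soon as $\II\ne0$.

On functions in a Euclidean domain, in the Witten case, $\p_t+B_\ep$ is the kinetic Fokker--Planck operator with potential $\phi$ in the diffusive scaling, and \eqref{BC} with $\sigma=1$ is specular reflection. Bismut \cite{Bis} extended this operator to forms in order to interpolate between Hodge theory and the geodesic flow. On closed manifolds, its convergence to the Hodge Laplacian as $\ep\to0$, called the \emph{large friction limit}, is a main theorem of Bismut and Lebeau \cite{BL}. Joint limits with a semiclassical parameter were studied by Shen \cite{Shen} and by Nier, Sang and White \cite{NSW1,NSW2}, again on closed manifolds.

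Boundaries were taken up by Nier \cite{Nier}, who proposed the sign rule \eqref{BC} in the horizontal and vertical coframe of the metric, which is our case $\Gamma=0$. Nier and Shen \cite{NS} developed the theory for fixed $\ep$. These conditions are intended as the counterparts of the Neumann and Dirichlet conditions for Hodge and Witten Laplacians, with a view to localization arguments such as those of \cite{LNV}. The asymptotic analysis is explicitly left aside in \cite{NS}. If all data are of product type near $\p Q$, the limit follows from the closed case by doubling. We know of no earlier result for forms of positive degree beyond that situation. For scalar equations in Euclidean domains, estimates uniform in $\ep$ were obtained in \cite{BCMT,Zhu} from the $L^2$-hypocoercivity method of \cite{DMS}, and \cite{Zhu} gives a diffusion limit of order $\sqrt\ep$ for regular data.

Our approach comes from Zhu's note \cite{Zhu}. There the kinetic equation is tested against $v\cdot\na u$, where $u$ solves an elliptic problem with a Robin condition matched to a possibly non-conservative wall. The dangerous boundary terms are odd in the tangential velocity and cancel, so no regularity at grazing velocities is needed. The condition \eqref{BC} is likewise non-conservative for the Levi-Civita norm when $\gamma\ne0$, and the matching elliptic problem is \eqref{robin}. For forms, a defect caused by the curvature of $\p Q$ remains, and there is no boundary dissipation to absorb it. We move the defect into a layer of width $\ep$, where the same oddness makes its flux orthogonal to the equilibria. We also borrow a duality argument from homogenization theory, as in \cite{Sus}, and the use of an indefinite Hermitian form to prove that eigenvalues are real from \cite{BL,HHS}.

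\begin{remark}
We do not claim that the small eigenvalues in Corollary~\ref{ident} vanish exactly, and we do not track the dependence of the constants on $\phi$. Exact vanishing would normally come from the commutation of the resolvent with $d$, which is a main subject of \cite{NS}. For a curved boundary, however, $d$ does not preserve even the tangential part of \eqref{BC} as written here with $\Gamma=0$. In a Euclidean domain, for instance, $\la v,\nu\ra^2$ is even under $r$, while its tangential derivatives at fixed $v$ are odd. No result of \cite{Nier,NS} is used below.
\end{remark}

Section~\ref{pre} sets up the operator and collects the boundary and dissipation estimates. Theorems~\ref{resolvent}, \ref{longtime} and \ref{twoterm} are proved in Sections~\ref{diffusion}, \ref{hypo} and \ref{eigen}. Appendix~\ref{appA} contains the algebraic computations. Appendix~\ref{appB} treats the limiting problem and proves Corollary~\ref{ident}.

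\section{Preliminaries}\label{pre}
\subsection{Notations}
We represent the form $\sum f_{IJ}\theta^I\wedge\hat\theta^J$ by the section $\sum f_{IJ}e^I\wedge\he^J$ of the pull-back of $\mathcal E:=\bigwedge(T^*Q\oplus T^*Q)\otimes F$. The space $\cH$ and its inner product $(\cdot,\cdot)$ are then independent of $\ep$. The symbols $e^j,\he^j$ also denote exterior multiplication, and $\na_j$ is the horizontal covariant derivative given by the Levi-Civita connection and the flat connection of $F$. We set
\begin{gather*}
N:=\he^j\hi_j,\qquad \cA:=(v_j-\p_j)\p_j+N,\qquad T:=v_j\na_j+\omega_j\p_j,\\
\alpha^j:=e^j+\he^j,\qquad\beta_j:=\hi_j-\iota_j,\qquad \Lambda=\Lambda(v):=-\la v,\Gamma(e_i,e_j)\ra\,\alpha^i\beta_j,
\end{gather*}
and we introduce the unitary involution $Uf(q,v):=(-1)^Nf(q,-v)$.

The projection $\Pi$ takes the Gaussian average of the part with $N=0$, and its range is $\ker\cA$. We write $f^\perp:=f-\Pi f$. Let $\cW\subset\cH$ be the space defined by the first of the norms
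\begin{align*}
\|f\|_\cW^2:=\|f\|^2+\|\p_vf\|^2,\qquad \|f\|_\ep^2:=\|f\|^2+\ep^{-2}\|f^\perp\|_\cW^2.
\end{align*}
Its pairing with the dual space $\cW'$ is also written $(\cdot,\cdot)$. Constants implied by $\lesssim$ depend only on $Q,F,\Gamma$, unless a subscript indicates otherwise. The Gaussian Poincar\'e inequality and an integration by parts give
\begin{align}\label{gauss}
\|f^\perp\|_\cW^2\lesssim(\cA f,f),\qquad \||v|f\|\lesssim\|f\|_\cW.
\end{align}

The following normal form is verified in Appendix~\ref{appA}. For $\Gamma=0$ it is due to Bismut \cite{Bis}.

\begin{lemma}\label{normal}
As a differential operator in the above representation,
\begin{align*}
B_\ep=\ep^{-2}\cA+\ep^{-1}(T+\cC)+\cG.
\end{align*}
Here $\cC=[\cA,\Lambda]$ is a linear combination of the $v_j$ and $\p_j$, and $\cG$ is an even polynomial in $v$ of degree at most two. Their coefficients are smooth endomorphisms of $\mathcal E$, independent of $\ep$. Each $Z\in\{\cA,T,\cC,\cG\}$ has the formal adjoint $UZU$. For a form $u$ on $Q$, the corrector
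\begin{align*}
u_1:=-\na_vu-\Lambda(v)u
\end{align*}
satisfies
\begin{align}\label{formal}
\cA u_1+(T+\cC)u=0,\qquad \Pi\big((T+\cC)u_1+\cG u\big)=\Box u.
\end{align}
\end{lemma}

In particular, $\Pi\cC\Pi=0$, and the maps $\cC:\cW\to\cH$ and $\cA,\cG:\cW\to\cW'$ are bounded.

Let $x$ be the distance to $\p Q$. In a fixed collar $\{x<x_0\}$ we extend $\nu$ as $-\na x$, which also extends $r$ and $\gamma$. We write $v=v'+v_\nu\nu$ with $v'\perp\nu$. In this collar, $\Sigma$ denotes the unitary involution of $\mathcal E$ given by the signs in \eqref{BC}, and
\begin{align*}
\cR f(q,v):=\Sigma f(q,rv).
\end{align*}
Thus \eqref{BC} reads $\cR f=f$ on $\p X$. Finally, $\chi$ is a smooth function on $[0,\infty)$, equal to one near $0$ and supported in $[0,1)$.

\subsection{Boundary estimates}
The geodesic flow preserves $\dif q\dif\mu$. The contribution of $\omega_j\p_j$ compensates for the variation of the metric of $F$, so that
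\begin{align}\label{green}
(Tf,g)+(f,Tg)=\int_{\p Q}\int v_\nu\la f,g\ra\dif\mu
\end{align}
for smooth compactly supported sections. Let $\cD_0$ consist of those that satisfy \eqref{BC}. For $f,g\in\cD_0$, the integrand on the right is odd under $r$ and the integral vanishes. The weak form of \eqref{BC} is membership in
\begin{align*}
\cD:=\left\{f\in\cW:\ |(f,T\psi)|\le C_f\|\psi\|_\cW\ {\rm\ for\ all\ }\psi\in\cD_0\right\}.
\end{align*}
This space is complete for the norm $\|f\|_\cW+\|Tf\|_{\cW'}$. By \eqref{green}, it contains every polynomial in $v$ with $H^1$ coefficients whose trace satisfies \eqref{BC}.

\begin{lemma}\label{density}
The space $\cD_0$ is dense in $\cD$. Hence $(Tf,g)=-(f,Tg)$ for all $f,g\in\cD$.
\end{lemma}

\begin{proof}
We use the familiar reflection across the boundary. Multiplication by $\chi(|v|/M)$ or by a smooth function of $q$ preserves $\cD_0$. The commutators of these multipliers with $T$ are bounded from $\cW$ to $\cH$, and the first has norm $O(1/M)$. We may therefore assume that $f\in\cD$ has compact support over one chart. It is enough to treat a boundary chart.

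Take normal coordinates $q=(x,y)$, and let $w$ be the coordinate components of $v$, so that $r$ changes the sign of $w_1$. Take an orthonormal frame of $\mathcal E$ in which $\Sigma$ is constant. On compact sets, $T-w\cdot\na_q$ is bounded from $L_q^2H_w^1$ to $L^2$. The density of $\dif q\dif\mu$ is smooth, positive and even in $w_1$. Extend $f$ by
\begin{align}\label{extension}
f(-x,y,rw):=\Sigma f(x,y,w).
\end{align}
For any test function $\psi$ on $\R^{2n}$, the section $\psi^s(x,y,w):=\psi(x,y,w)+\Sigma\psi(-x,y,rw)$ satisfies \eqref{BC}, and
\begin{align*}
\int_{\R^{2n}}\la f,w\cdot\na_q\psi\ra=\int_{\{x>0\}}\la f,w\cdot\na_q\psi^s\ra.
\end{align*}
The definition of $\cD$ now shows that $w\cdot\na_qf\in L_q^2H_w^{-1}$ on the whole of $\R^{2n}$.

Mollification in $q$ commutes with $w\cdot\na_q$, so it converges in the graph norm. Once $f$ is smooth in $q$, mollification in $w$ converges in $H_q^1H_w^1$. Radial mollifiers preserve \eqref{extension}, so the approximations belong to $\cD_0$.
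\end{proof}

The corrector $u_1$ does not satisfy \eqref{BC} in general. The role of the Robin condition \eqref{robin} is to make the defect an operator of order zero with no macroscopic normal flux. The next lemma replaces the boundary identities of \cite[Section~2.2]{Zhu}.

\begin{lemma}\label{defect}
For a form $u$ on $Q$, define in the collar
\begin{align*}
m=m[u]:=\tfrac12(\na_{v'}\Sigma)u+\tfrac12(1-\Sigma)\Lambda(v')u+\tfrac12v_\nu(1+\Sigma)\gamma_{ij}\he^i\iota_ju.
\end{align*}
Then $m$ is linear in $v$, contains no derivative of $u$, and satisfies
\begin{align}\label{noflux}
\Pi m=\Pi(v_\nu m)=0.
\end{align}
If $u\in\Dom L$, then $(1-\cR)u_1=-2m$ and $\cR m=-m$ on $\p X$. Consequently $u_1+\chi(x/\ell)m\in\cD$ for every $\ell\in(0,x_0]$.
\end{lemma}

\begin{proof}
The first two terms of $m$ are odd in $v'$, and the last one has $N=1$. This gives \eqref{noflux}. By the definition of $u_1$,
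\begin{align*}
-(1-\cR)u_1=(1-\Sigma)\big(\na_{v'}+\Lambda(v')\big)u+v_\nu(1+\Sigma)\big(\na_\nu+\Lambda(\nu)\big)u.
\end{align*}
Let $u\in\Dom L$. Differentiating $u=\Sigma u$ along $\p Q$, we get $(1-\Sigma)\na_{v'}u=(\na_{v'}\Sigma)u$. Since $\beta_ju=-\iota_ju$, we also have
\begin{align*}
\Lambda(\nu)u=\gamma^\wedge u+\gamma_{ij}\he^i\iota_ju.
\end{align*}
The second condition in \eqref{robin} now gives $(1-\cR)u_1=-2m$ on $\p X$. As $\cR$ is an involution, it follows that $\cR m=-m$ and $(1-\cR)(u_1+m)=0$ there.
\end{proof}

We shall also use the following consequence of the trace inequality on the level sets of $x$:
\begin{align}\label{strip}
\|\psi\|_{L^2(\{x<\ep\})}\lesssim\sqrt\ep\,\|\psi\|_{H^1(Q)}.
\end{align}

\subsection{Dissipation estimates}
\begin{lemma}\label{dissipation}
There are $\ep_0,\lambda_0>0$ such that for $\ep\le\ep_0$ and $f\in\cD$,
\begin{align}\label{coercive}
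\|f\|_\ep^2\lesssim\re\big((B_\ep+\lambda_0)f,f\big).
\end{align}
On $\Dom B_\ep:=\{f\in\cD:B_\ep f\in\cH\}$, the operator $B_\ep+\lambda_0$ is maximal accretive, and $B_\ep^*=UB_\ep U$.
\end{lemma}

\begin{proof}
We have $\re(Tf,f)=0$ by Lemma~\ref{density}, and $|(\cC f,f)|\lesssim\|f^\perp\|_\cW\|f\|$ because $\Pi\cC\Pi=0$. By \eqref{gauss},
\begin{align*}
\re(B_\ep f,f)\ge c\,\ep^{-2}\|f^\perp\|_\cW^2-C\ep^{-1}\|f^\perp\|_\cW\|f\|-C\|f^\perp\|_\cW^2-C\|f\|^2,
\end{align*}
which implies \eqref{coercive}. Thus $B_\ep+\lambda_0:\cD\to\cW'$ is injective with closed range. Suppose that $g\in\cW$ annihilates this range. Testing with elements of $\cD_0$ shows that $g\in\cD$, and then \eqref{coercive} forces $g=0$. So the map is onto, which proves maximal accretivity.

Finally, $U$ commutes with $\cR$ and preserves $\cD$. Lemmas~\ref{normal} and \ref{density} give $(B_\ep f,Ug)=(Uf,B_\ep g)$ on $\cD$, so the adjoint of the resolvent is its conjugate by $U$.
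\end{proof}

We take $\ep_0\le\min\{1,x_0\}$. By Lemma~\ref{elliptic}, we may enlarge $\lambda_0$ so that $L':=L+\lambda_0\ge1$ and
\begin{align}\label{ell}
(L'u,u)\simeq\|u\|_{H^1}^2,\qquad\|L'u\|\simeq\|u\|_{H^2}\qquad{\rm for\ }u\in\Dom L.
\end{align}
We abbreviate
\begin{align*}
R_\ep:=(B_\ep+\lambda_0)^{-1},\quad R_0:=(L')^{-1}\Pi,\quad S_\ep(t):=e^{-t(B_\ep+\lambda_0)},\quad S_0(t):=e^{-tL'}\Pi.
\end{align*}
The operators $S_\ep(t)$ are contractions. For $h\in\Dom B_\ep$ and $f(t):=S_\ep(t)h$, \eqref{coercive} yields
\begin{align}\label{energy}
\frac{\dif}{\dif t}\|f\|^2\le-c\|f\|_\ep^2,\qquad\int_0^\infty\|f\|_\ep^2\dif t\lesssim\|h\|^2.
\end{align}

The only hypoelliptic input is the following crude bound on singular values. Its proof is a standard velocity averaging argument; compare \cite{Bou}.

\begin{lemma}\label{singular}
There is $p>0$ such that $s_j(S_\ep(t))\lesssim_t\ep^{-2}j^{-p}$ for all $t>0$, $j\ge1$ and $\ep\le\ep_0$.
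\end{lemma}

\begin{proof}
Let $h\in\Dom B_\ep$ with $\|h\|=1$, let $f:=S_\ep(\cdot)h$, and fix a nonzero $\vartheta\in C_c^\infty(0,t)$. Since $\|f\|$ is nonincreasing, $\|f(t)\|\lesssim_t\|\vartheta f\|_{L^2(\R;\cH)}$. By \eqref{gauss} and \eqref{energy}, inserting the factor $\chi(|v|/M)$ changes the last norm by $O_t(1/M)$.

Localize $\vartheta\chi(|v|/M)\mu^{1/2}f$ in a chart, extend it by \eqref{extension} if necessary, and call the result $g$. It is supported in $\{|w|\lesssim M\}$. The equation and \eqref{energy} give, for some fixed exponent $p_0$,
\begin{align*}
(\ep\p_t+w\cdot\na_q)g=g',\qquad\|g\|_{L_{t,q}^2H_w^1}+\|g'\|_{L_{t,q}^2H_w^{-1}}\lesssim_t\ep^{-1}M^{p_0}.
\end{align*}
Take the Fourier transform in $(t,q)$, with dual variables $(\tau,\xi)$. Put $\zeta:=|(\ep\tau,\xi)|$ and $b(w):=(\ep\tau+w\cdot\xi)/\zeta$. For $\delta\in(0,1]$, pairing the equation with $\hat g\,b/(b^2+\delta^2)$ gives
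\begin{align*}
\int\frac{b^2|\hat g|^2}{b^2+\delta^2}\dif w\lesssim\frac{1}{\zeta\delta^2}\|\hat g'\|_{H^{-1}}\|\hat g\|_{H^1}.
\end{align*}
Either $|\na_wb|\gtrsim1/M$, or $|b|\ge1/2$ on the support of $\hat g$. Using the one-dimensional Sobolev inequality in the first case, we get in both cases
\begin{align*}
\int\frac{\delta^2|\hat g|^2}{b^2+\delta^2}\dif w\lesssim M\delta\|\hat g\|_{H^1}^2.
\end{align*}
The choice $\delta=\zeta^{-1/3}$ for $\zeta\ge1$ yields $\|g\|_{H^{1/6}(\R^{2n+1})}\lesssim_t\ep^{-2}M^{p_0+1}$.

Expand $g$ in a Fourier series on a cube of side $O_t(M)$. If all its modes of frequency at most $M^{6(p_0+2)}$ vanish, then $\|g\|_{L^2}\lesssim_t\ep^{-2}M^{-1}$. Over all charts this imposes $O_t(M^{1/p})$ continuous linear conditions on $h$, for some $p>0$. Under these conditions $\|S_\ep(t)h\|\lesssim_t\ep^{-2}M^{-1}$. The estimates extend to $h\in\cH$ by density, and the min-max principle completes the proof.
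\end{proof}

\section{Diffusion asymptotics}\label{diffusion}
In this section we compare the two resolvents through the energy of their corrected difference.

\begin{proof}[Proof of Theorem~\ref{resolvent}]
We argue in three steps. Let $h\in\cH$ with $\|h\|\le1$, and set $f:=R_\ep h$ and $u:=R_0h$. Then $\|u\|_{H^2}\lesssim1$ by \eqref{ell}.

\medskip\noindent\textit{Step 1. An approximation satisfying the boundary condition.}\\
Write $\chi_\ep:=\chi(x/\ep)$ and $\chi_\ep':=\chi'(x/\ep)$. By Lemma~\ref{defect},
\begin{align*}
J_\ep u:=u+\ep u_1+\ep\chi_\ep m\in\cD.
\end{align*}
Using \eqref{formal} and $v\cdot\na x=-v_\nu$, we find
\begin{align}\label{residual}
(B_\ep+\lambda_0)J_\ep u=\Pi h+r_1+r_2+r_3+r_4,
\end{align}
where
\begin{align*}
r_1&:=\big((T+\cC)u_1+\cG u\big)^\perp,& r_2&:=\ep(\cG+\lambda_0)(u_1+\chi_\ep m),\\
r_3&:=\ep^{-1}\big(\chi_\ep\cA m-\chi_\ep'v_\nu m\big),& r_4&:=\chi_\ep(T+\cC)m.
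\end{align*}
These terms are polynomials in $v$ of degree at most three, and $r_3,r_4$ are supported in $\{x<\ep\}$. Since $m$ contains no derivative of $u$, \eqref{strip} gives
\begin{align}\label{sizes}
\|r_1\|\lesssim1,\qquad\|r_2\|\lesssim\ep,\qquad\|r_3\|\lesssim\ep^{-1/2},\qquad\|r_4\|\lesssim\ep^{1/2}.
\end{align}
Moreover $\Pi r_1=0$ by definition, and $\Pi r_3=0$ by \eqref{noflux}.

\medskip\noindent\textit{Step 2. The relative energy estimate.}\\
The error $e:=f-J_\ep u$ solves $(B_\ep+\lambda_0)e=\varrho$, with $\varrho:=h^\perp-r_1-r_2-r_3-r_4$. For $g\in\cW$, the terms $h^\perp,r_1,r_3$ pair only with $g^\perp$, whose norm is at most $\ep\|g\|_\ep$. Hence \eqref{sizes} and \eqref{coercive} give
\begin{align}\label{half}
|(\varrho,g)|\lesssim\sqrt\ep\,\|g\|_\ep,\qquad\|e\|_\ep\lesssim\sqrt\ep.
\end{align}

\medskip\noindent\textit{Step 3. Duality and optimality.}\\
Let $\|\tilde h\|\le1$, and define $\tilde u,\tilde e$ from $\tilde h$ in the same way. Since $R_\ep^*U=UR_\ep$,
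\begin{align*}
(e,U\tilde h)=(\varrho,U\tilde e)+(\varrho,UJ_\ep\tilde u).
\end{align*}
The first term is $O(\ep)$ by \eqref{half}. For the second, the section $g:=UJ_\ep\tilde u$ satisfies, by \eqref{strip},
\begin{align*}
\|g\|\lesssim1,\qquad\|g^\perp\|\lesssim\ep,\qquad\|1_{\{x<\ep\}}g^\perp\|\lesssim\ep^{3/2},\qquad\|1_{\{x<\ep\}}g\|\lesssim\ep^{1/2}.
\end{align*}
Pairing these four bounds with $r_2$, $h^\perp-r_1$, $r_3$ and $r_4$ respectively, we obtain $|(\varrho,g)|\lesssim\ep$. Thus $\|e\|\lesssim\ep$, and therefore $\|f-u\|\lesssim\ep$.

For the lower bound, fix a smooth form $u$ supported in the interior of $Q$ with $u_1\ne0$, and take $h:=L'u$. For small $\ep$ we have $\chi_\ep m=r_3=r_4=0$, so Step 2 gives $\|e\|_\ep\lesssim_u\ep$. It follows that $(f-u)^\perp=\ep u_1+O(\ep^2)$. We conclude by decreasing $\ep_0$.
\end{proof}

\section{Long-time asymptotics}\label{hypo}
To pass from resolvents to heat operators, we have to show that spatial oscillations are damped uniformly in $\ep$. We use the modified entropy of \cite[Section~3]{Zhu}, with the Robin problem posed at the scale $\ep$.

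\begin{proposition}\label{smoothing}
Let $h\in\Dom B_\ep$, $f(t):=S_\ep(t)h$ and $u:=(1+\ep^2L')^{-1}\Pi f$. Then
\begin{align*}
\int_0^\infty\left(\|u\|_{H^1}^2+\ep^{-2}\|f-u\|^2\right)\dif t\lesssim\|h\|^2.
\end{align*}
\end{proposition}

\begin{proof}
We first estimate $u$, and then correct the energy.

\medskip\noindent\textit{Step 1. The auxiliary Robin problem.}\\
By \eqref{ell}, the quantity $\mathfrak a:=(\Pi f,L'u)=(u,L'u)+\ep^2\|L'u\|^2$ satisfies
\begin{align}\label{aa}
\|u\|_{H^1}^2+\ep^2\|u\|_{H^2}^2+\ep^{-2}\|\Pi f-u\|^2\lesssim\mathfrak a.
\end{align}
Testing the equation for $u$ against $u$ also gives $\ep\|u\|_{H^1}\lesssim\|f\|$. Every $\psi\in\Dom L$ belongs to $\cD$, and $T\psi$, $\cC^*\psi$ are odd in $v$. So Lemma~\ref{density} gives
\begin{align*}
|(\p_tf,\psi)|=\left|\ep^{-1}\big(f^\perp,(T-\cC^*)\psi\big)-\big((\cG+\lambda_0)f,\psi\big)\right|\lesssim\|f\|_\ep\|\psi\|_{H^1}.
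\end{align*}
Taking $\psi:=\p_tu$ and using $\p_t\Pi f=(1+\ep^2L')\p_tu$, we deduce
\begin{align}\label{dtu}
\ep^2\|\p_tu\|_{H^1}\lesssim\|f\|_\ep.
\end{align}

\medskip\noindent\textit{Step 2. The modified entropy.}\\
Let $\Psi[u]:=-u_1-\chi(x/x_0)m[u]$, which belongs to $\cD$ by Lemma~\ref{defect}. It is linear in $v$ and equals $\na_vu$ up to terms of order zero in $u$. By \eqref{box},
\begin{align*}
\|\Pi T\Psi[u]+L'u\|\lesssim\|u\|_{H^1},\qquad\|T\Psi[u]\|\lesssim\|u\|_{H^2}.
\end{align*}
Together with \eqref{aa}, this shows that $\re(f,T\Psi[u])\le-\mathfrak a+C\|f\|_\ep\mathfrak a^{1/2}$. The equation for $f$ and Lemma~\ref{density} give
\begin{align*}
\ep\frac{\dif}{\dif t}(f,\Psi[u])
=&\ (f,T\Psi[u])+\ep(f^\perp,\Psi[\p_tu])\\
&-\ep^{-1}(f^\perp,\cA\Psi[u])-\big((\cC+\ep\cG+\ep\lambda_0)f,\Psi[u]\big).
\end{align*}
The second term on the right is $O(\|f\|_\ep^2)$ by \eqref{dtu}, and the last two are $O(\|f\|_\ep\mathfrak a^{1/2})$. Hence
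\begin{align*}
\ep\frac{\dif}{\dif t}\re(f,\Psi[u])\le-\tfrac12\mathfrak a+C\|f\|_\ep^2.
\end{align*}
Since $\ep|(f,\Psi[u])|\lesssim\|f\|^2$, the functional $E_\ep:=\|f\|^2+\kappa\ep\re(f,\Psi[u])$ is equivalent to $\|f\|^2$ for a small fixed $\kappa>0$. By \eqref{energy}, after decreasing $\kappa$,
\begin{align*}
\frac{\dif}{\dif t}E_\ep\le-c\left(\|f\|_\ep^2+\mathfrak a\right).
\end{align*}
We integrate in time and apply \eqref{aa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{longtime}]
Set $Z(t):=S_\ep(t)-S_0(t)$. We treat the three assertions in turn.

\medskip\noindent\textit{Step 1. Convergence in operator norm.}\\
Differentiating $S_\ep(t-s)R_\ep R_0S_0(s)$ in $s$, as in the proof of the Trotter--Kato theorem, we obtain
\begin{align*}
R_\ep Z(t)R_0=\int_0^tS_\ep(t-s)(R_\ep-R_0)S_0(s)\dif s.
\end{align*}
We also have
\begin{align*}
Z(t)R_0^2=R_\ep Z(t)R_0+S_\ep(t)(R_0-R_\ep)R_0+(R_\ep-R_0)S_0(t)R_0.
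\end{align*}
Since $\|S_0(s)\|\le e^{-s}$, Theorem~\ref{resolvent} gives $\|Z(t)R_0^2\|\lesssim\ep$. By the spectral theorem for $L$ and the identity $Z(t)^*=UZ(t)U$,
\begin{align}\label{smoothdata}
\|Z(t)S_0(\tau)\|+\|S_0(\tau)Z(t)\|\lesssim\ep\tau^{-2}\qquad{\rm for\ }t\ge0,\ \tau>0.
\end{align}

Let $t\le1$ and $\eta:=\ep t^{-2}$. As $\|Z(t)\|\le2$, we may assume $\eta\le1$. For $h\in\Dom B_\ep$ with $\|h\|=1$, Proposition~\ref{smoothing} provides a time $s\in(0,t/2)$ and a form $u\in\Dom L$ such that
\begin{align*}
\|u\|\le1,\qquad\|u\|_{H^1}\lesssim t^{-1/2},\qquad\|S_\ep(s)h-u\|\lesssim\ep t^{-1/2}\le\eta.
\end{align*}
In particular $\|u-S_0(\tau)u\|\lesssim(\tau/t)^{1/2}$ for every $\tau>0$. We write
\begin{align*}
Z(t)h=Z(t-s)S_\ep(s)h+S_0(t-s)Z(s)h,
\end{align*}
replace $S_\ep(s)h$ by $S_0(\tau)u$, and apply \eqref{smoothdata}. This gives $\|Z(t)h\|\lesssim\eta+(\tau/t)^{1/2}+\ep\tau^{-2}$. The choice $\tau:=t\eta^{2/5}$ yields $\|Z(t)\|\lesssim\eta^{1/5}$.

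By \eqref{smoothdata}, the identity
\begin{align*}
Z(2t)=Z(t)^2+Z(t)S_0(t)+S_0(t)Z(t)
\end{align*}
improves any bound $\eta^\delta$ to $\eta^{2\delta}+\eta$. Three applications give $\|Z(t)\|\lesssim\ep t^{-2}$ for $t\le1$. For $t\ge1$, we have $Z(t)=S_\ep(t-1)Z(1)+Z(t-1)S_0(1)=O(\ep)$.

\medskip\noindent\textit{Step 2. Convergence in trace norm.}\\
Fix $t>0$. The singular values of $S_0(t)$ decay faster than any power of $j$. Lemma~\ref{singular} and Step 1 therefore give
\begin{align*}
s_j(S_\ep(t))\lesssim_t\min\left\{\ep^{-2}j^{-p},\ \ep+j^{-p}\right\}\lesssim j^{-p/3}.
\end{align*}
Writing $S_\ep(t)=S_\ep(t/l)^l$ with an integer $l>3/p$, we see that $\|S_\ep(t)\|_{\rm tr}\lesssim_t1$. The trace norm estimate follows from $Z(2t)=S_\ep(t)Z(t)+Z(t)S_0(t)$. Since the semigroup is compact, so is the resolvent.

\medskip\noindent\textit{Step 3. The spectrum in a half-plane.}\\
We work in degree $k$. The circle $\{|z|=e^{-a}\}$ does not meet the spectrum of $e^{-L}\Pi$. By Step 1, the resolvent of $e^{-B_\ep}$ exists on this circle for small $\ep$, and differs by $O(\ep)$ from that of $e^{-L}\Pi$. Let $P_\ep,P_0$ be the Riesz projections of these two operators for the exterior of the circle. Then $\|P_\ep-P_0\|\lesssim_a\ep$, so both have rank $J$. By the spectral mapping theorem for compact semigroups, the range of $P_\ep$ is the sum of the generalized eigenspaces of $B_\ep$ with $\re z\le a$. Cauchy's formula on the circle gives $\|e^{-tB_\ep}(1-P_\ep)\|\lesssim_ae^{-at}$ for integers $t\ge0$, and hence for all $t\ge0$.

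Let $u$ be a unit vector in the range of $P_0$, and let $f:=P_\ep u$. Since $Uu=u$,
\begin{align*}
(Uf,f)=1+O(\ep),\qquad(Ue^{-B_\ep}f,f)=(e^{-L}u,u)+O(\ep).
\end{align*}
Thus $(U\cdot,\cdot)$ is an inner product on the range of $P_\ep$. By Lemma~\ref{dissipation}, $B_\ep$ is symmetric for it, so its eigenvalues there are real and semisimple. The min-max principle gives $e^{-\lambda_j(\ep)}=e^{-\lambda_j}+O(\ep)$.
\end{proof}

\section{Eigenvalue asymptotics}\label{eigen}
Throughout this section $\Gamma=0$. Then $\cC=0$, and $m=\frac12(\na_{v'}\Sigma)u$ is linear in $v'$, independent of $v_\nu$, and annihilated by $N$. We replace the cut-off in Section~\ref{diffusion} by the exact profile of the boundary layer.

\begin{proof}[Proof of Theorem~\ref{twoterm}]
There are again three steps.

\medskip\noindent\textit{Step 1. The profile.}\\
On $\{(z,w)\in\R_+\times\R\}$, with the measure $\dif z\dif\mu(w)$, consider
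\begin{align*}
\cP:=w\p_z-\p_w^2+w\p_w+1.
\end{align*}
Let $\cW,\cD$ now refer to this half-line and to the odd reflection $g(0,-w)=-g(0,w)$. For a small fixed $\kappa>0$, the operator $e^{\kappa z}\cP e^{-\kappa z}=\cP-\kappa w$ is coercive for the norm of $\cW$, by \eqref{gauss}. The proofs of Lemmas~\ref{density} and \ref{dissipation} apply to it, with an additional cut-off at large $z$. So there is a solution of $\cP K=0$ with $e^{\kappa z}(K-\chi(z))\in\cD$. Moreover, for each $\eta\in(0,1)$ there is $K_\eta$, with $K_\eta-\chi(z)$ smooth and compactly supported, such that
\begin{align}\label{Keta}
K_\eta(0,w)+K_\eta(0,-w)=2,\qquad\|e^{\kappa z}(K_\eta-K)\|_\cW+\|e^{\kappa z}\cP K_\eta\|_{\cW'}\le\eta.
\end{align}

We claim that
\begin{align}\label{cstar}
\int_0^\infty\!\!\int K\dif\mu\dif z=c_*.
\end{align}
The extension $K(-z,-w):=-K(z,w)$ solves $\cP K=2w\,\delta_{z=0}$ on the whole line. Let $W_t$ be the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t-s|}$, and let $X_t:=\int_0^tW_s\dif s$. The Fourier transform in $z$ and the Feynman--Kac formula give
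\begin{align*}
\int\hat K(\xi,w)\dif\mu=2\int_0^\infty e^{-t}\,\mathbb E\big[W_te^{-i\xi X_t}\big]\dif t.
\end{align*}
So the integral in \eqref{cstar} equals $2\int_0^\infty e^{-t}\,\mathbb E[W_t1_{\{X_t>0\}}]\dif t$. The pair $(W_t,X_t)$ is Gaussian, with $\varsigma(t)^2:=\mathbb EX_t^2=2(t-1+e^{-t})$ and $\mathbb E[W_tX_t]=\varsigma\varsigma'$. Hence $\mathbb E[W_t1_{\{X_t>0\}}]=\varsigma'/\sqrt{2\pi}$, and an integration by parts proves \eqref{cstar}.

\medskip\noindent\textit{Step 2. The refined approximation.}\\
Let $Lu=\lambda u$ with $\|u\|=1$, so that $u$ is smooth. Put $\lambda':=\lambda+\lambda_0$ and $f:=\lambda'R_\ep u$. Constants may now depend on $\lambda$, but they depend on $\eta$ only when this is indicated. With $z:=x/\ep$ and $w:=-v_\nu$, define
\begin{align*}
m_\eta:=K_\eta(z,w)\,m,\qquad g:=u+\ep u_1+\ep m_\eta.
\end{align*}
By Lemma~\ref{defect} and \eqref{Keta}, $(1-\cR)m_\eta=2m$ on $\p X$, so $g\in\cD$. As in \eqref{residual}, we have $(B_\ep+\lambda_0)g=\lambda'u+\varrho$ with $\varrho:=r_1+r_2+r_3+r_4$, where $r_1$ is unchanged and
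\begin{align*}
r_2:=\ep(\cG+\lambda_0)(u_1+m_\eta),\qquad r_3:=\ep^{-1}(\cP K_\eta)m,\qquad r_4:=Tm_\eta-\ep^{-1}w(\p_zK_\eta)m.
\end{align*}
The sections $m_\eta$ and $r_4$ have norm $O_\eta(\sqrt\ep)$. The sections $m_\eta$ and $r_3$ are odd in $v'$, so they are annihilated by $\Pi$. By \eqref{Keta}, for every test section $\psi$,
\begin{align}\label{r3}
|(r_3,\psi)|\lesssim\eta\,\ep^{-1/2}\|e^{-\kappa x/\ep}\psi^\perp\|_\cW.
\end{align}
Altogether,
\begin{align*}
|(\varrho,\psi)|\lesssim\left(\eta\sqrt\ep+C_\eta\ep\right)\|\psi\|_\ep+C_\eta\sqrt\ep\,\|\psi\|.
\end{align*}
The error $e:=f-g=-R_\ep\varrho$ satisfies $\|e\|\le C_\eta\ep$ by Theorem~\ref{resolvent}. Taking $\psi=e$ and using \eqref{coercive}, and then taking $\psi=Ue$, we get
\begin{align}\label{quad}
\|e\|_\ep^2+|(\varrho,Ue)|\lesssim\eta^2\ep+C_\eta\ep^{3/2}.
\end{align}

\medskip\noindent\textit{Step 3. The term of order $\ep$.}\\
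Since $\Pi g=u=Uu$ and $R_\ep^*U=UR_\ep$, we have
\begin{align}\label{matrix}
\lambda'^2(R_\ep u,u)=\lambda'(g+e,u)=\lambda'-(\varrho,Ug)-(\varrho,Ue).
\end{align}
Both $r_1$ and $\cG$ are even in $v$, whereas $u_1$ is odd. It follows that $(r_1+r_2,Ug)=O_\eta(\ep^{3/2})$. By \eqref{r3}, $(r_3,Ug)=O(\eta\ep)$. Finally $(r_4,Ug)=(r_4,u)+O_\eta(\ep^{3/2})$. Oddness in $v'$ and \eqref{green} give
\begin{align*}
(r_4,u)=(Tm_\eta,u)=-(m_\eta,\na_{v'}u).
\end{align*}
On $\p X$, the section $m=\frac12(1-\Sigma)\na_{v'}u$ is an orthogonal projection of $\na_{v'}u$. Therefore
\begin{align*}
\int_{\p Q}\int\la m,\na_{v'}u\ra\dif\mu=\int_{\p Q}\int|m|^2\dif\mu=\mathfrak b(u).
\end{align*}
Changing variables from $x$ to $z$ and using \eqref{Keta} and \eqref{cstar}, we obtain
\begin{align*}
(r_4,u)=-c_*\ep\,\mathfrak b(u)+O(\eta\ep)+O_\eta(\ep^2).
\end{align*}
We insert these estimates and \eqref{quad} into \eqref{matrix}. As $\eta$ is arbitrary,
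\begin{align*}
(R_\ep u,u)=\frac1{\lambda'}+\frac{c_*\ep}{\lambda'^2}\,\mathfrak b(u)+o(\ep).
\end{align*}
By polarization this determines the compression of $R_\ep$ to the eigenspace. Now $R_\ep=R_0+O(\ep)$, and $1/\lambda'$ is an isolated eigenvalue of the self-adjoint operator $R_0$. So the restriction of $R_\ep$ to the nearby spectral subspace is similar to this compression up to $O(\ep^2)$. Its eigenvalues are thus $1/\lambda'+c_*b_j\ep/\lambda'^2+o(\ep)$, and we conclude by taking reciprocals.
\end{proof}

\appendix
\section{The normal form of the operator}\label{appA}
We include the computation behind Lemma~\ref{normal} in order to fix the signs. Write $R_{abkj}:=\la R(e_a,e_b)e_k,e_j\ra$, with $R(a,b):=\na^2_{a,b}-\na^2_{b,a}$.

On $Q$ we have $d=e^a\na_a$ and $d^*=-\iota_j(\na_j+\omega_j)$. Their anticommutator and the first Bianchi identity give the Weitzenb\"ock formula
\begin{align}\label{box}
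\Box=\na^*\na+W,\qquad W:=-\big(R_{kakj}+(\na_a\omega)_j\big)e^a\iota_j+\tfrac12R_{abkj}e^ae^b\iota_j\iota_k,
\end{align}
where $\na^*\na u=-\na^2_{jj}u-\omega_j\na_ju=-\Pi T^2u$.

\begin{proof}[Proof of Lemma~\ref{normal}]
In the coframe $(e^j,\he^j)$, the structure equations give
\begin{align*}
d=e^a\na_a+\he^j\p_j+\tfrac12R_{ablj}v_l\,e^ae^b\hi_j
\end{align*}
on $X$. Let $E:=\he^j\iota_j$. Taking the anticommutator with each term of $\delta_\ep$, we find in this coframe
\begin{align}\label{weitz}
B_\ep=\ep^{-2}\left(\cA+\tfrac12R_{abkj}e^ae^b\hi_j\hi_k\right)+\ep^{-1}\left(T+E+\big(R_{kalj}v_kv_l+(\na_a\omega)_j\big)e^a\hi_j\right).
\end{align}
The operator $E$ commutes with $T$, and
\begin{align*}
\exp(E)(N+E)\exp(-E)=N,\quad\exp(E)\,e^a\exp(-E)=\alpha^a,\quad\exp(E)\,\hi_j\exp(-E)=\beta_j.
\end{align*}
The algebra automorphism that sends $(e^j,\he^j)$ to $(\theta^j,\hat\theta^j)$ is
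\begin{align*}
\exp\big(-\la v,\Gamma(e_i,e_j)\ra e^i\hi_j\big)\,\ep^N\exp(-E)=\ep^N\exp(-E)\exp(\ep\Lambda).
\end{align*}
Conjugating \eqref{weitz} by $\ep^N\exp(-E)$ gives $\ep^{-2}\cA+\ep^{-1}T+\cG_0$, where
\begin{align*}
\cG_0:=\big(R_{kalj}v_kv_l+(\na_a\omega)_j\big)\alpha^a\beta_j+\tfrac12R_{abkj}\alpha^a\alpha^b\beta_j\beta_k.
\end{align*}

It remains to conjugate by $\exp(\ep\Lambda)$. All the $\alpha^a$ and $\beta_j$ anticommute with one another, so $\Lambda$ commutes with $\cG_0$ and with $[T,\Lambda]$. The commutator of $\Lambda$ with any of $v_j,\p_j,\he^j,\hi_j$ commutes with $\Lambda$. Since $\cA$ is quadratic in these operators, its third commutator with $\Lambda$ vanishes. The expansion therefore terminates, and it gives the stated form of $B_\ep$ with
\begin{align*}
\cC=[\cA,\Lambda],\qquad\cG=\cG_0+[T,\Lambda]+\tfrac12[\cC,\Lambda].
\end{align*}
Their dependence on $v$ and $\p_v$ is as claimed, because $\Lambda$ is linear in $v$ and its coefficients commute.

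Write $Z^\dagger:=UZ^*U$. Then $\cA^\dagger=\cA$, $T^\dagger=T$ and $(\alpha^j)^\dagger=-\beta_j$. In a flat frame of $F$ with Gram matrix $G$, we have $(\na_a\omega)_j=G^{-1}\na^2_{aj}G-\omega_a\omega_j$, whose adjoint is $(\na_j\omega)_a$. Together with the symmetries of the curvature tensor, this gives $\cG_0^\dagger=\cG_0$. The symmetry of $\Gamma$ gives $\Lambda^\dagger=-\Lambda$. Hence $\cC^\dagger=\cC$ and $\cG^\dagger=\cG$.

For a form $u$ on $Q$, we have $\cA\na_vu=\na_vu=Tu$ and $\cA\Lambda u=\cC u$, which is the first identity in \eqref{formal}. Using $\Pi\cC=-\Pi\Lambda\cA$, we compute
\begin{align*}
\Pi(T+\cC)u_1&=-\Pi T^2u-\Pi[T,\Lambda]u+\Pi\Lambda\cA\Lambda u,\\
\Pi\cG u&=\Pi\cG_0u+\Pi[T,\Lambda]u-\Pi\Lambda\cA\Lambda u.
\end{align*}
In $\Pi\cG_0u$, each $\beta_j$ acts as $-\iota_j$, each $\alpha^a$ acts as $e^a$, and $v_kv_l$ averages to $\delta_{kl}$. So $\Pi\cG_0u=Wu$, and the two lines add up to $\Box u$ by \eqref{box}.
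\end{proof}

\section{The limiting boundary value problem}\label{appB}
\begin{lemma}\label{elliptic}
The operator $L$ is the self-adjoint operator associated with the form
\begin{align*}
\|\na u\|^2+(Wu,u)+\int_{\p Q}\la\gamma^\wedge u,u\ra\qquad{\it on}\quad\cV:=\{u\in H^1:\ \Sigma u=u\ {\it on}\ \p Q\}.
\end{align*}
The estimates \eqref{ell} hold for large $\lambda_0$. The eigenforms are smooth, and the $j$-th eigenvalue of $L+\lambda_0$ is at least $cj^{2/n}$.
\end{lemma}

\begin{proof}
By the trace inequality $\|u\|_{L^2(\p Q)}^2\lesssim\|u\|\|u\|_{H^1}$, the form plus $\lambda_0\|u\|^2$ is equivalent to $\|u\|_{H^1}^2$ for large $\lambda_0$. This gives the first estimate in \eqref{ell} and, by the min-max principle, the growth of the eigenvalues. Integration by parts shows that the natural boundary condition is the second one in \eqref{robin}. In a frame that diagonalizes $\Sigma$, each component solves a scalar Dirichlet or Neumann problem, coupled to the others only through terms of lower order. The scalar regularity theory then gives the $H^2$ estimate and smoothness. These are the mixed boundary conditions of \cite[Section~1.11]{Gil}.
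\end{proof}

\begin{proof}[Proof of Corollary~\ref{ident}]
Let $\gamma_{\rm t}$ be the restriction of $\gamma$ to $T\p Q$, and let a subscript ${\rm t}$ on a form denote its tangential part.

For $\sigma=1$, the condition $\Sigma u=u$ means $\iota_\nu u=0$. The Robin condition is then $(\na_\nu u)_{\rm t}+\gamma_{\rm t}^\wedge u=0$. Differentiating $\iota_\nu u=0$ along $\p Q$ gives $\iota_\nu\na_au=-\iota_{\na_a\nu}u$, so
\begin{align*}
\iota_\nu du=(\na_\nu u)_{\rm t}+\II^\wedge u.
\end{align*}

For $\sigma=-1$, the condition $\Sigma u=u$ means $u=\nu\wedge u'$ on $\p Q$, with $u'$ tangential. The Robin condition is then $\iota_\nu\na_\nu u+(\gamma(\nu,\nu)+\gamma_{\rm t}^\wedge)u'=0$. Since $(\na_au)_{\rm t}=\na_a\nu\wedge u'$ for tangential $e_a$, we have
\begin{align*}
-(d^*u)_{\rm t}=\iota_\nu\na_\nu u+\big(H+\omega(\nu)-\II^\wedge\big)u'.
\end{align*}

Boundary values and normal derivatives can be prescribed independently. Hence $L^{(k)}$ is the absolute Laplacian, for $\sigma=1$, exactly when
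\begin{align*}
\gamma_{\rm t}^\wedge=\II^\wedge\quad{\rm on\ }\textstyle\bigwedge^kT^*\p Q.
\end{align*}
It is the relative Laplacian, for $\sigma=-1$, exactly when
\begin{align*}
\gamma(\nu,\nu)+\gamma_{\rm t}^\wedge=H+\omega(\nu)-\II^\wedge\quad{\rm on\ }\textstyle\bigwedge^{k-1}T^*\p Q\otimes F.
\end{align*}
Requiring this in all degrees gives (i)--(iii). For (ii), note also that $\la\na_ab+\Gamma(a,b),\nu\ra=(\gamma-\II)(a,b)$ for tangent fields $a,b$.

The absolute and relative Laplacians are nonnegative. By the Hodge theorem, their kernels in degree $k$ are isomorphic to $H^k(Q;F)$ and $H^k(Q,\p Q;F)$. The last assertion follows from Theorem~\ref{longtime}, with $a>0$ below the first positive eigenvalue.
\end{proof}

\end{document}
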